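\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\bL}{\mathbb L}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\ft}{\mathfrak t}
\newcommand{\cG}{\mathcal G}
\newcommand{\Sp}{\mathrm{Sp}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}

\title{Abelian hyperK\"ahler moment maps in arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dancer and Swann classified the complete hyperK\"ahler $4n$-manifolds with a
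tri-Hamiltonian action of an $n$-torus, and found that their moment maps are
surjective with connected fibres. We remove the condition on the rank. For every
effective tri-Hamiltonian action of a connected Abelian Lie group on a complete
connected hyperK\"ahler manifold, the moment map is open and surjective, and all its
fibres are connected. For a torus of any rank, the fixed sets of codimension four
determine a hypertoric arrangement of flats, and the inverse Gram matrix of the
Killing fields is a hypertoric potential plus a non-negative remainder. We determine
when the remainder vanishes. It always does in maximal rank, and the hypertoric
classification is this equality case. An example shows that for non-Abelian groups
even a central fibre with free action may be disconnected.
\end{abstract}

\section{Introduction}

The moment map of a Hamiltonian torus action on a compact connected symplectic
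manifold has convex image and connected fibres, by the theorems of Atiyah
\cite{Atiyah} and Guillemin and Sternberg \cite{GS}. In hyperK\"ahler geometry
compact manifolds carry no such actions, and the natural hypothesis is completeness
of the metric. The moment map is then usually far from proper, so the
Morse-theoretic proofs are not available.

The situation is well understood for \emph{hypertoric} manifolds, where a torus of
rank $n$ acts in dimension $4n$. Dancer and Swann \cite{DS} classified the complete
ones, building on Bielawski \cite{Bielawski} and Swann \cite{Swann}. As a consequence
they obtained surjectivity of the moment map and connectedness of its fibres. They
also showed that both properties can fail for non-Abelian groups.

In this paper we treat Abelian groups of every rank. We prove that the moment map is
always surjective with connected fibres (Theorem~\ref{thm:main}), assuming nothing
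about the topology, curvature or volume growth of the manifold. We then prove a
structure theorem for torus actions (Theorem~\ref{thm:torus}) whose maximal-rank case
is the hypertoric classification. It also allows the tri-Hamiltonian hypothesis to be
dropped from that classification whenever the torus has a fixed point
(Corollary~\ref{cor:ham}).

\section{Abelian moment maps}

Throughout, $(M,g,I_1,I_2,I_3)$ is a complete connected hyperK\"ahler manifold of
dimension $m=4n$. We put $I_0=1$ and $\omega_a=g(I_a\cdot,\cdot)$. A connected Abelian
Lie group $G$ of dimension $k\geqslant1$ acts effectively on $M$, preserving this
structure, and elements of $\fg$ are identified with their vector fields. The action
is \emph{tri-Hamiltonian} if there is a $G$-invariant map
\[
  \mu=(\mu_1,\mu_2,\mu_3)\colon M\to\R^3\otimes\fg^*,\qquad
  d\mu_a^X=g(I_aX,\cdot)\quad(X\in\fg).
\]
Put $\cG_x=\{X_x: X\in\fg\}$. Invariance of $\mu$ says that the four spaces
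$I_b\cG_x$ are mutually orthogonal. We write $\HH\cG_x$ for their sum, and $\Pi$,
$\Pi^\perp$ for the orthogonal projections to $\HH\cG_x$ and its complement.

Let $h\colon M\to S^2\fg^*$ be the Gram matrix, $h(X,Y)=g(X,Y)$, and let $M^\circ$ be
the open set where it is positive definite. On $M^\circ$ define
\[
  V=h^{-1}\in S^2\fg,\qquad
  \|y\|_x^2=\sum_{a=1}^3V_x(y_a,y_a)\quad\text{for }y\in\R^3\otimes\fg^*.
\]
For $k=n=1$, the function $V$ is the Gibbons--Hawking potential.

\begin{theorem}\label{thm:main}
Suppose a connected Abelian Lie group $G$ has an effective tri-Hamiltonian action on a
complete connected hyperK\"ahler manifold $M$. Then
$\mu\colon M\to\R^3\otimes\fg^*$ is open and surjective, and each of its fibres is
path-connected. Moreover,
\begin{equation}\label{eq:dist}
  d\bigl(x,\mu^{-1}(q)\bigr)\leqslant 9\,\|\mu(x)-q\|_x
  \qquad\text{for all }x\in M^\circ,\ q\in\R^3\otimes\fg^*.
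\end{equation}
\end{theorem}

For $G=T^n$, surjectivity and connectedness are the corollary to the classification
in \cite[\S2.4]{DS}. That proof passes to four-dimensional quotients, where the method
goes back to Bielawski's use \cite{Bielawski} of the Schoen--Yau theorem \cite{SY} on
conformally flat manifolds. It needs $k=n$. Linear torus actions on flat space are
covered by \cite{BD}. The Morse theory of $|\mu-q|^2$ was studied by Fisher
\cite{Fisher}; it requires gradient trajectories to stay in compact sets, which he
proves for linear torus actions. We are not aware of an earlier result for general
complete $M$ with $k<n$.

Our proof begins with some local calculations. Surjectivity then comes from a maximum
principle along quaternionic lines, and connectedness from following distances
through a family of Taub-NUT deformations.

\subsection{Abelian actions}

For $X,Y\in\fg$, the endomorphism $\nabla X$ is skew and commutes with each $I_a$, and
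$\nabla_XY=\nabla_YX$. We first show how to move off the singular set.

\begin{lemma}\label{lem:curve}
For each $x\in M$ there is a geodesic $x_s=\exp_x(sv)$, $|v|\leqslant1$, such that
$x_s\in M^\circ$ for small $s>0$ and, as $s\to0$,
\[
  V(x_s)=O(s^{-2}),\qquad \frac d{ds}\mu(x_s)=O(s).
\]
In particular $\|\mu(x_s)-\mu(x)\|_{x_s}=O(s)$.
\end{lemma}

\begin{proof}
If $x\in M^\circ$, take $v=0$. Otherwise let $\fh=\{X\in\fg: X_x=0\}$. For $X\in\fh$
and $Y\in\fg$ we have $\nabla_YX=\nabla_XY=0$ at $x$. So the commuting skew
endomorphisms $(\nabla X)_x$, $X\in\fh$, vanish on $\HH\cG_x$ and preserve
$(\HH\cG_x)^\perp$. This representation of $\fh$ is faithful, since a Killing field is
determined by its one-jet. Choose a unit vector $v\in(\HH\cG_x)^\perp$ with non-zero
component in each weight space. Then $X\mapsto\nabla_vX$ is injective on $\fh$.

Extend a basis $X_1,\dots,X_l$ of $\fh$ to a basis of $\fg$. The values at $x_s$ of
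\[
  s^{-1}X_1,\dots,s^{-1}X_l,\ X_{l+1},\dots,X_k
\]
converge to the linearly independent vectors
$\nabla_vX_1,\dots,\nabla_vX_l,X_{l+1},\dots,X_k$ at $x$. This gives $x_s\in M^\circ$
and the bound on $V$. Finally $d\mu_x(v)=0$, because $v\perp\HH\cG_x$.
\end{proof}

For a function $f$ and a tangent vector $v$, put
\[
  \Delta_vf=\sum_{b=0}^3\nabla^2f(I_bv,I_bv).
\]
Summing over a quaternionic orthonormal basis gives the Laplacian $\Delta$. The
curvature of a hyperK\"ahler metric satisfies
\begin{equation}\label{eq:curv}
  \sum_{b=0}^3R(I_bv,w,w,I_bv)=0.
\end{equation}
Indeed, by the Bianchi identity the terms $b=0,1$ add up to $R(v,I_1v,I_1w,w)$. The
terms $b=2,3$ add up to the same expression with $I_2v$ in place of $v$, and this has
the opposite sign.

\begin{lemma}\label{lem:V}
We have $\Delta_v\mu=0$ for every $v$. If $x\in M^\circ$, $v\in T_xM$ and
$\alpha\in\fg^*$, and $X$ is the fixed element $V_x\alpha$ of $\fg$, then
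\[
  \Delta_v\bigl(V(\alpha,\alpha)\bigr)=-8\,|\Pi^\perp\nabla_vX|^2 .
\]
In particular $\mu$ is harmonic and $V(\alpha,\alpha)$ is superharmonic.
\end{lemma}

\begin{proof}
The first claim follows from $\nabla^2\mu_a^Y(v,v)=g(I_a\nabla_vY,v)$ and
$\sum_bI_b^{-1}I_aI_b=0$.

Let primes denote derivatives at $x$ along the geodesic with velocity $v$. For
$Y\in\fg$ we have
\[
  g(X,\nabla_vY)=-g(v,\nabla_XY)=-g(v,\nabla_YX)=g(\nabla_vX,Y),
\]
so $h'(X,Y)=2g(\nabla_vX,Y)$. As $X$ is a Jacobi field along the geodesic,
$h''(X,X)=2|\nabla_vX|^2-2R(v,X,X,v)$. Now $V''=-Vh''V+2Vh'Vh'V$ gives
\[
  V''(\alpha,\alpha)=-2|\nabla_vX|^2+2R(v,X,X,v)+8\,|\mathrm{pr}_{\cG_x}\nabla_vX|^2.
\]
Replace $v$ by $I_bv$, sum over $b$ and use \eqref{eq:curv}. The result is
$-8|\nabla_vX|^2+8|\Pi\nabla_vX|^2$.
\end{proof}

\begin{lemma}\label{lem:phi}
Let $\phi=\sum_aV(\mu_a,\mu_a)$. At $x\in M^\circ$ put $W_a=V_x\mu_a(x)\in\fg$ and
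$N=\sum_aI_aW_a\in T_xM$. Then $|N|^2=\phi(x)$ and
\[
  \Delta_N\phi\leqslant-2\phi+4\,d\phi(N).
\]
\end{lemma}

\begin{proof}
Orthogonality gives $|N|^2=\sum_ah(W_a,W_a)=\phi$. Along the geodesic with velocity
$v$, write $Y_a=V_x\mu_a'$, so that $I_aY_a$ is the component of $v$ in $I_a\cG_x$.
Then
\begin{align*}
  \phi'&=2g(N,v)-\sum_ah'(W_a,W_a),\\
  \phi''&=\sum_a\Bigl(2\mu_a''(W_a)+V''(\mu_a,\mu_a)+2h(Y_a,Y_a)-4h'(Y_a,W_a)\Bigr).
\end{align*}
We sum the second formula over $v=I_bN$, $b=0,\dots,3$. By Lemma~\ref{lem:V}, the
first two terms make a non-positive contribution.

For $b=0$ we have $Y_a=W_a$. For $b=1$ we have $(Y_1,Y_2,Y_3)=(0,-W_3,W_2)$, and the
cases $b=2,3$ follow by cyclic permutation. So the third term contributes $6\phi$.
The last term vanishes for $b=1,2,3$ by the symmetry of $h'$. For $b=0$ it equals
$-4(2\phi-d\phi(N))$, by the formula for $\phi'$.
\end{proof}

Lemmas~\ref{lem:V} and~\ref{lem:phi} are local, and do not use completeness.

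\subsection{Surjectivity}

We need a comparison for the Hessian of the distance along quaternionic lines. For
estimates of this type on quaternionic K\"ahler manifolds, see Kong, Li and Zhou
\cite{KLZ}.

\begin{lemma}\label{lem:barrier}
Let $r=d(x_0,\cdot)$ and $x\in M$. There is a smooth function $E\geqslant r^2$ near
$x$ such that, at $x$,
\[
  E=r^2,\qquad|\nabla E|=2r,\qquad\Delta_vE=8|v|^2\quad\text{for all }v.
\]
\end{lemma}

\begin{proof}
Let $\gamma\colon[0,1]\to M$ be a minimising geodesic from $x_0$ to $x$. For small
$w\in T_xM$, let $w_t$ be its parallel translate to $\gamma(t)$. Define $E(\exp_xw)$
to be the integral of the squared speed of $t\mapsto\exp_{\gamma(t)}(tw_t)$. Then
$E\geqslant r^2$, with equality at $x$. The variation formulae give
$dE(w)=2g(\dot\gamma(1),w)$ and
\[
  \nabla^2E(w,w)=2|w|^2-2\int_0^1t^2R(w_t,\dot\gamma,\dot\gamma,w_t)\,dt.
\]
Parallel translation commutes with each $I_b$, so \eqref{eq:curv} finishes the proof.
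\end{proof}

\begin{proposition}\label{prop:onto}
The map $\mu$ is surjective and open, and \eqref{eq:dist} holds.
\end{proposition}

\begin{proof}
Fix $x_0\in M^\circ$ and $q$. Subtracting a constant from $\mu$, we may assume $q=0$,
and we may also assume $\mu(x_0)\ne0$. The formula
\[
  \phi(x)=\sum_a\sup_{X\in\fg}\bigl(2\mu_a^X(x)-|X_x|^2\bigr)
\]
extends $\phi$ to a lower semi-continuous function $M\to[0,\infty]$, which vanishes
exactly on $\mu^{-1}(0)$. Put $\psi=\sqrt\phi$, $\psi_0=\psi(x_0)$ and
$r=d(x_0,\cdot)$. By completeness,
\[
  \psi+\tfrac18\sqrt{r^2+\psi_0^2}
\]
attains its minimum at some point $x$. The minimum is at most $\frac98\psi_0$, so
$\psi(x)\leqslant\psi_0$ and $r(x)\leqslant9\psi_0$. We claim that $\psi(x)=0$.

Suppose not. Let $\fh$ be the stabiliser algebra of $x$, possibly zero, and let $M'$
be the component through $x$ of the common zero set of $\fh$. It is a totally geodesic
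$G$-invariant hyperK\"ahler submanifold. For $X\in\fh$ the function $\mu^X$ is
constant on $M'$, and the constant is zero because $\phi(x)<\infty$. So near $x$, the
restriction $\phi|_{M'}$ is the function of Lemma~\ref{lem:phi} for the locally free
action of $\fg/\fh$ on $M'$. In particular it is smooth. With $\nu=N/|N|$, that lemma
gives
\begin{equation}\label{eq:nu}
  2\psi\,\Delta_\nu\psi\leqslant\Delta_\nu\phi\leqslant-2+8\,d\psi(\nu)
  \qquad\text{at }x.
\end{equation}

Take $E$ from Lemma~\ref{lem:barrier} and put $\zeta=\sqrt{E+\psi_0^2}$. At $x$ we
have $|\nabla\zeta|<1$ and
\[
  \Delta_\nu\zeta\leqslant4/\zeta\leqslant4/\psi_0\leqslant4/\psi .
\]
The function $\psi+\zeta/8$ has a local minimum on $M'$ at $x$. Hence
$d\psi(\nu)<1/8$ and $2\psi\,\Delta_\nu\psi\geqslant-1$, contradicting \eqref{eq:nu}.
This proves the claim, and with it surjectivity and \eqref{eq:dist}.

For openness, let $x\in M$ and $\delta>0$. By Lemma~\ref{lem:curve} we can fix $s>0$
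such that $s+9\|\mu(x_s)-q\|_{x_s}<\delta$ for $q=\mu(x)$, and hence for all $q$ near
$\mu(x)$. By \eqref{eq:dist}, all these $q$ lie in $\mu(B(x,\delta))$.
\end{proof}

The constant in \eqref{eq:dist} cannot be less than $2$, as the standard circle action
on $\HH$ shows.

\subsection{Connectedness of the fibres}

We shall use two facts about a complete connected Riemannian $m$-manifold with
$\Ric\geqslant0$. Here $C$ denotes a constant depending only on $m$.

First, let $f\geqslant0$ be superharmonic, with Riesz measure $\sigma=-\Delta f$.
Non-negative harmonic functions are constant, by Yau \cite{Yau}. So the Riesz
decomposition of $f$ is
\begin{equation}\label{eq:riesz}
  f(p)=\inf f+\int\Gamma(p,y)\,d\sigma(y),
\end{equation}
where $\Gamma$ is the minimal positive Green function. (If there is none, then $f$ is
constant and $\sigma=0$.) The heat kernel lower bound of Li and Yau \cite{LY},
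integrated over times in $[R^2,2R^2]$, gives
$\Gamma(p,y)\geqslant C^{-1}R^2/\vol B(p,R)$ for $y\in B(p,R)$. Therefore
\begin{equation}\label{eq:mass}
  R^2\,\sigma(B(p,R))\leqslant C\,f(p)\vol B(p,R).
\end{equation}

Second, we have the segment inequality of Cheeger and Colding
\cite[Theorem~2.11]{CC}. If $A_0,A_1\subset B(p,R)$ are open and $F\geqslant0$ is
continuous, then
\begin{equation}\label{eq:segment}
  \int_{A_0\times A_1}\int_{\gamma_{yz}}F\,ds\,dy\,dz
  \leqslant CR\,(\vol A_0+\vol A_1)\int_{B(p,2R)}F,
\end{equation}
where $\gamma_{yz}$ is the minimising geodesic from $y$ to $z$, unique for almost all
pairs.

The next lemma is an application of the almost splitting technique of \cite{CC,CCM}.
What matters for us is that the error is a power of $\varepsilon$ and is independent
of the scale.

\begin{lemma}\label{lem:stretch}
On a complete connected $m$-manifold with $\Ric\geqslant0$, let
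$\beta=(\beta_1,\dots,\beta_l)$ be a harmonic map to $\R^l$ with
$|d\beta(v)|\leqslant|v|$ for all $v$. Put $e=l-\sum_i|\nabla\beta_i|^2$. Suppose that
\[
  \beta(x_0)=\beta(x_1),\quad d(x_0,x_1)\leqslant L,\quad d(x_0,p)\leqslant L,\quad
  e(p)\leqslant\varepsilon,
\]
with $L>0$ and $0<\varepsilon\leqslant1$. Then the distance from $x_0$ to $x_1$ in the
metric $g'=g+\sum_id\beta_i^2$ is at most $(1+C\varepsilon^{1/(m+1)})L$.
\end{lemma}

\begin{proof}
We have $e\geqslant0$, and Bochner's formula gives
$-\Delta e\geqslant2|\nabla^2\beta|^2$. So for $B=B(p,6L)$, inequality
\eqref{eq:mass} yields
\[
  \int_B|\nabla^2\beta|^2\leqslant C\varepsilon L^{-2}\vol B.
\]
Put $\eta=\varepsilon^{1/(m+1)}$ and $A_i=B(x_i,\eta L)\subset B(p,3L)$. Since
$B\subset B(x_i,8L)$, the Bishop--Gromov inequality gives
$\vol A_i\geqslant(\eta/8)^m\vol B$. By \eqref{eq:segment} there is a unit speed
minimising geodesic $\gamma\colon[0,\ell]\to M$ from $A_0$ to $A_1$, with
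$0<\ell\leqslant(1+2\eta)L$ and
\[
  \int_\gamma|\nabla^2\beta|^2\leqslant C\eta^{-m}\varepsilon/L=C\eta/L.
\]

Let $z=\beta\circ\gamma$, and let $\bar z$ be the mean value of $\dot z$. Then
$|\bar z|\leqslant1$, and $\ell|\bar z|=|z(\ell)-z(0)|\leqslant2\eta L$ because
$\beta(x_0)=\beta(x_1)$. The Poincar\'e inequality on $[0,\ell]$ gives
\[
  \int_0^\ell|\dot z|^2\leqslant\ell|\bar z|^2+\ell^2\int_0^\ell|\ddot z|^2
  \leqslant C\eta L.
\]
So the $g'$-length of $\gamma$ is at most
$\ell+\frac12\int|\dot z|^2\leqslant(1+C\eta)L$. As $g'\leqslant2g$, joining the ends
of $\gamma$ to $x_0$ and $x_1$ adds at most $2\sqrt2\,\eta L$.
\end{proof}

We apply this to the Taub-NUT deformations of $M$, as defined for hypertoric manifolds
in \cite{Bielawski}. Fix an inner product on $\fg$ and use it to identify $\fg^*$ with
$\fg$. Write points of the flat space $\HH\otimes\fg$ as $(t,w)$, with $t\in\fg$ and
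$w\in\R^3\otimes\fg$. For $c>0$, let the additive group $\fg$ act on
$M\times(\HH\otimes\fg)$ by
\[
  X\cdot(x,t,w)=(\exp(X)x,\ t+c^{-1/2}X,\ w).
\]
This action is free and proper, with moment map $\mu+c^{-1/2}w$. The zero level is
$M\times\fg$, with the complete metric
\begin{equation}\label{eq:level}
  g+c\,|d\mu|^2+|dt|^2.
\end{equation}
The map $(x,t)\mapsto\exp(-\sqrt c\,t)x$ identifies the hyperK\"ahler quotient
\cite{HKLR} with $M$. We thus obtain a complete hyperK\"ahler metric $g_c$ on $M$,
given by
\begin{equation}\label{eq:gc}
  g_c(v,v)=c\,|d\mu(v)|^2+\min_{X\in\fg}\bigl(|v-X_x|^2+c^{-1}|X|^2\bigr).
\end{equation}
The action of $G$ is tri-Hamiltonian for $g_c$, with the same moment map $\mu$. By
\eqref{eq:gc}, its Gram matrix is $h_c=h(1+ch)^{-1}$.

\begin{proposition}\label{prop:conn}
Every fibre of $\mu$ is path-connected.
\end{proposition}

\begin{proof}
Let $\mu(x_0)=\mu(x_1)=q$. Write $d_c$ for the distance of $g_c$, and put
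$L_c=\max\{1,d_c(x_0,x_1)\}$. We first show that $L_c$ is bounded along the sequence
$c=2^j$.

The metric $g_c$ is Ricci-flat, and $\beta=\sqrt c\,\mu$ is $g_c$-harmonic by
Lemma~\ref{lem:V}. From \eqref{eq:gc} we read off
\[
  |d\beta|^2\leqslant g_c\leqslant g+c\,|d\mu|^2,\qquad
  g_{2c}\leqslant g_c+|d\beta|^2,
\]
as quadratic forms. The function $e$ of Lemma~\ref{lem:stretch} is
\[
  e=3k-3c\tr h_c=3\tr(1+ch)^{-1},
\]
which on $M^\circ$ is at most $3c^{-1}\tr V$.

Let $p$ be the point with parameter $s=c^{-1/3}$ on the geodesic from $x_0$ supplied
by Lemma~\ref{lem:curve}. As $c\to\infty$,
\[
  d_c(x_0,p)\leqslant s+O(\sqrt c\,s^2)=O(c^{-1/6}),\qquad
  e(p)=O(c^{-1}s^{-2})=O(c^{-1/3}).
\]
So for all large $c$, Lemma~\ref{lem:stretch} applies to $g_c$ with $L=L_c$ and gives
\[
  L_{2c}\leqslant\bigl(1+Kc^{-1/(3m+3)}\bigr)L_c,
\]
with $K$ independent of $c$. The product of these factors over $c=2^j$ converges.
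Hence $L_{2^j}\leqslant L_\infty$ for some constant $L_\infty$.

For $c=2^j$, take a minimising $g_c$-geodesic from $x_0$ to $x_1$ and lift it
horizontally to $M\times\fg$, starting at $(x_0,0)$. The $M$-component $\gamma_j$ of
the lift joins $x_0$ to the orbit $Gx_1$. By \eqref{eq:level}, it has $g$-length at
most $L_\infty$, and $|\mu\circ\gamma_j-q|\leqslant2^{-j/2}L_\infty$. Since $g$ is
complete, the Arzel\`a--Ascoli theorem gives a limiting path in $\mu^{-1}(q)$ from
$x_0$ to a point of $\overline{Gx_1}$.

The isometry group of $M$ acts properly. So $\overline{Gx_1}$ is an orbit of the
closure of $G$ in that group, which is a connected Lie group. It is therefore a
path-connected subset of $\mu^{-1}(q)$ containing $x_1$.
\end{proof}

Propositions~\ref{prop:onto} and~\ref{prop:conn} together prove
Theorem~\ref{thm:main}.

\begin{corollary}
In the situation of Theorem~\ref{thm:main}, every hyperK\"ahler quotient
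$\mu^{-1}(q)/G$, smooth or singular, is non-empty and connected. The map
$\pi_1(\mu^{-1}(q))\to\pi_1(M)$ is surjective for each $q$.
\end{corollary}

\begin{proof}
The first statement is immediate. For the second, lift $\fg$ and $\mu$ to the
universal cover of $M$ and apply Theorem~\ref{thm:main} there. It shows that the
preimage of $\mu^{-1}(q)$ is path-connected.
\end{proof}

\section{Torus actions and hypertoric manifolds}

Now let $G=T$ be a torus of rank $k$. Identify $\ft$ with $\R^k$ so that
$\exp(2\pi X)=1$ exactly for $X\in\Z^k$. The components of the fixed sets of subtori
are closed, totally geodesic hyperK\"ahler submanifolds. By the slice theorem they
form a locally finite family.

Let $Z_j$, $j\in\bL$, be the components of codimension four. The index set $\bL$ is
countable and may be empty. The subgroup of $T$ fixing $Z_j$ pointwise acts faithfully
on each normal space, as an Abelian subgroup of $\Sp(1)$ containing a circle. It is
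therefore a circle, acting with weight one. Let $u_j\in\Z^k$ be a primitive generator
and let $\lambda_j\in\R^3$ be the constant value of $\mu^{u_j}$ on $Z_j$. Following
\cite{BD}, the \emph{flat} associated to $Z_j$ is
\[
  H_j=\{y\in\R^3\otimes\ft^*: y(u_j)=\lambda_j\}.
\]

\begin{theorem}\label{thm:torus}
Suppose a torus $T$ of any rank $k$ has an effective tri-Hamiltonian action on a
complete connected hyperK\"ahler manifold $M$.
\begin{enumerate}
\item[\textup{(a)}] The flats $H_j$ are distinct and $Z_j=\mu^{-1}(H_j)$. If a
  collection of flats has a common point, then the corresponding $u_j$ are part of a
  $\Z$-basis of $\Z^k$. Furthermore
  \begin{equation}\label{eq:conv}
    \sum_{j\in\bL}\frac{\|u_j\|^2}{\|u_j\|+|\lambda_j|}<\infty.
  \end{equation}
\item[\textup{(b)}] On $M^\circ$ we have
  \begin{equation}\label{eq:potential}
    V=V_0+\frac12\sum_{j\in\bL}\frac{u_j\otimes u_j}{|\mu^{u_j}-\lambda_j|}+P.
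  \end{equation}
  Here $V_0$ is the constant positive semi-definite form with
  $V_0(\alpha,\alpha)=\inf_{M^\circ}V(\alpha,\alpha)$, and $P$ is the positive
  semi-definite form
  \[
    P_x(\alpha,\alpha)=2\int_{M^\circ}\Gamma(x,y)\,
    \bigl|\Pi^\perp(\nabla X)_y\bigr|^2_{X=V_y\alpha}\,dy.
  \]
\item[\textup{(c)}] The form $P$ is zero at one point if and only if it is zero
  everywhere. This happens if and only if the universal cover of $M$ is a
  hyperK\"ahler product $M_1\times M_2$, with $\dim M_1=4k$ and $\ft$ acting trivially
  on $M_2$. In particular $P=0$ when $k=n$.
\end{enumerate}
\end{theorem}

The conditions in (a) imply those under which Dancer and Swann construct a hypertoric
manifold from a family of flats \cite[\S2.3]{DS}, once $\R^k$ is replaced by the span
of the $u_j$. The first two terms of \eqref{eq:potential} have the form of the
potential of such a manifold after a Taub-NUT deformation; compare
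\cite{BD,Dancer}. Thus in every rank $V$ is bounded below by a hypertoric potential,
and (c) describes the case of equality.

\subsection{The flats}

Let $\rho$ be the distance to $Z_j$. For $v$ normal to $Z_j$, the vector
$\nabla_vu_j$ lies in the span of $I_1v,I_2v,I_3v$ and has length $|v|$. Taylor
expansion along normal geodesics therefore gives
\begin{equation}\label{eq:taylor}
  |u_j|=\rho\,(1+O(\rho)),\qquad
  |\mu^{u_j}-\lambda_j|=\tfrac12\rho^2(1+O(\rho)),
\end{equation}
locally uniformly along $Z_j$. Here $|u_j|$ is the length of the vector field.

So $Z_j$ is open and closed in the fibre $(\mu^{u_j})^{-1}(\lambda_j)$. That fibre is
connected, by Theorem~\ref{thm:main} applied to the circle generated by $u_j$. Hence
$Z_j=\mu^{-1}(H_j)$, and in particular the flats are distinct.

Suppose the flats $H_j$, $j\in J$, have a common point. As $\mu$ is surjective, the
$Z_j$, $j\in J$, have a common point $x$. Their normal spaces at $x$ are quaternionic
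lines. These are distinct, because $Z_j$ is determined by $T_xZ_j$. The orthogonal
projections $-(\nabla u_j)_x^2$ to these lines commute, so the lines are mutually
orthogonal. The product of the corresponding circles then acts faithfully on $T_xM$,
and so embeds in $T$. Thus the $u_j$, $j\in J$, are part of a $\Z$-basis.

This proves (a), apart from \eqref{eq:conv}.

\subsection{The potential}

Let $S=M\setminus M^\circ$. It is a locally finite union of closed submanifolds of
codimension at least four, so it is a closed polar set. Let $Z_j^\circ$ be the open
subset of $Z_j$ where the stabiliser algebra is exactly $\R u_j$. The sets
$Z_j^\circ$ are disjoint, and $S$ coincides with $Z_j$ near $Z_j^\circ$. A torus of
rank two has no faithful representation in $\Sp(1)$. Hence
\[
  S'=S\setminus\bigcup_jZ_j^\circ
\]
lies in a countable union of submanifolds of codimension at least eight.

Fix $\alpha\in\ft^*$ and put
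\[
  f=V(\alpha,\alpha),\qquad f_j=\frac1{2\,|\mu^{u_j}-\lambda_j|}.
\]
By Lemma~\ref{lem:V}, $f$ is superharmonic on $M^\circ$. The three components of
$\mu^{u_j}$ are harmonic, with orthogonal gradients of equal length, so $f_j$ is
harmonic off $Z_j$. Both functions are non-negative, so they extend across these polar
sets to superharmonic functions on $M$. Let $\sigma$ and $\sigma_j$ be their Riesz
measures.

\begin{lemma}\label{lem:measure}
The restriction of $\sigma$ to $S$ is $\sum_j\alpha(u_j)^2\sigma_j$.
\end{lemma}

\begin{proof}
Given $x\in M$, apply \eqref{eq:mass} with $R=2s$ and with $p=x_s$ as in
Lemma~\ref{lem:curve}. This gives $\sigma(B(x,s))=O(s^{m-4})$ as $s\to0$. So $\sigma$
has finite upper $(m-4)$-dimensional density at every point. It therefore vanishes on
Borel sets of zero $(m-4)$-dimensional Hausdorff measure
\cite[Theorem~6.9]{Mattila}, and in particular on $S'$. The same argument applies to
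$\sigma_j$, using \eqref{eq:taylor} and a point $p$ on a geodesic normal to $Z_j$.
Thus $\sigma_j$ is carried by $Z_j^\circ$.

It remains to compare $\sigma$ and $\sigma_j$ near a point of $Z_j^\circ$. Extend
$u_j$ to a basis $u_j,X_2,\dots,X_k$ of $\ft$. Along $Z_j^\circ$ the $X_i$ are
linearly independent and tangent to $Z_j$. Along a normal geodesic, $\rho^{-1}u_j$ is
within $O(\rho)$ of a unit normal vector. So the Gram matrix of
$\rho^{-1}u_j,X_2,\dots,X_k$ is $\mathrm{diag}(1,B)+O(\rho)$, with $B$ locally
uniformly positive definite. Inverting this and using \eqref{eq:taylor}, we find
\[
  f-\alpha(u_j)^2f_j=O(\rho^{-1}).
\]

Let $\varphi$ be a test function supported near the chosen point. Let $\chi$ be a
smooth cut-off, equal to $1$ near $0$ and to $0$ on $[1,\infty)$. The Laplacian of
$\varphi\,\chi(\rho/\delta)$ is $O(\delta^{-2})$, and $Z_j$ has codimension four, so
\[
  \Bigl|\int\varphi\,\chi(\rho/\delta)\,d\bigl(\sigma-\alpha(u_j)^2\sigma_j\bigr)\Bigr|
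  =O\Bigl(\delta^{-2}\int_0^\delta\rho^{-1}\rho^3\,d\rho\Bigr)=O(\delta).
\]
Letting $\delta\to0$ shows that $\sigma=\alpha(u_j)^2\sigma_j$ on $Z_j^\circ$.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:torus}]
Since $\mu^{u_j}$ is surjective, $\inf f_j=0$. So by \eqref{eq:riesz}, $f_j$ is the
Green potential of $\sigma_j$. By Lemma~\ref{lem:V}, the density of $\sigma$ at
$y\in M^\circ$ is $2|\Pi^\perp(\nabla X)_y|^2$ with $X=V_y\alpha$. Now
\eqref{eq:riesz}, Lemma~\ref{lem:measure} and monotone convergence give
\[
  f=\inf f+\sum_j\alpha(u_j)^2f_j+P(\alpha,\alpha).
\]
All terms other than $\inf f$ are quadratic in $\alpha$, so this one is too. This
proves (b).

Take the trace of \eqref{eq:potential} at a point $x\in M^\circ$ and put $y=\mu(x)$.
We get $\sum_j\|u_j\|^2/|y(u_j)-\lambda_j|<\infty$. Since
$|y(u_j)-\lambda_j|\leqslant(1+|y|)(\|u_j\|+|\lambda_j|)$, condition \eqref{eq:conv}
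follows.

As $\Gamma>0$, the form $P$ is zero at some point, or at every point, exactly when
$\Pi^\perp\nabla X=0$ on $M^\circ$ for all $X\in\ft$. This says that $\HH\cG$ is a
parallel distribution on $M^\circ$, which is clearly so for the products in (c).

Conversely, suppose $\Pi$ is parallel on $M^\circ$. It is bounded and $S$ has
codimension at least four, so $\nabla\Pi=0$ holds weakly on $M$. Hence $\Pi$ extends
to a smooth parallel $\HH$-linear projection. By de Rham's theorem the universal cover
is a hyperK\"ahler product $M_1\times M_2$, with $\dim M_1=4k$ and each $X\in\ft$
tangent to $M_1$. The endomorphism $\nabla X$ is skew and takes values in $TM_1$, so
it vanishes on $TM_2$. Thus $X$ comes from a vector field on $M_1$.
\end{proof}

\subsection{The hypertoric classification}

For $k=n$, Theorem~\ref{thm:torus} determines $V$ completely, and $V$ in turn
determines the manifold. We obtain the classification of \cite{DS} in the following
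form, without passing through the four-dimensional case. The existence of manifolds
with given data is the quotient construction of \cite[\S2.3]{DS}, together with
products and Taub-NUT deformations. We do not reprove it.

\begin{corollary}\label{cor:class}
A complete connected hypertoric manifold is determined by its flats $H_j$ and the form
$V_0$, up to an equivariant tri-holomorphic isometry preserving $\mu$.
\end{corollary}

\begin{proof}
Suppose the stabiliser of $x$ has dimension $l>0$. Its identity component acts
faithfully on $(\HH\cG_x)^\perp\cong\HH^l$, and hence as a maximal torus of $\Sp(l)$.
So $x$ lies in some $Z_j$. Thus $M^\circ=\mu^{-1}(U)$, where $U$ is the complement of
the flats. By \eqref{eq:conv} the flats form a locally finite family. They have
codimension three, so $U$ is open, connected and simply connected.

For $x\in M^\circ$ the stabiliser fixes $\HH\cG_x=T_xM$ and so is trivial. The fibres
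of $\mu$ over $U$ are connected $n$-manifolds, hence single orbits. So $M^\circ\to U$
is a principal $T$-bundle. Let $\theta$ be the connection orthogonal to the orbits. In
a basis of $\ft$, the orthogonal decomposition of $\HH\cG$ gives the generalised
Gibbons--Hawking form \cite{PP}
\[
  \omega_1=\sum_i\theta^i\wedge d\mu_1^i+\sum_{i,l}V_{il}\,d\mu_2^i\wedge d\mu_3^l,
\]
together with its cyclic permutations.

The equation $d\omega_a=0$ expresses $\sum_id\theta^i\wedge d\mu_a^i$ in terms of $V$.
This determines every component of $d\theta^i$ that does not involve $d\mu_a$. Each
component of a two-form omits some $a\in\{1,2,3\}$, so $V$ determines $d\theta$.

Two manifolds with the same flats and the same $V_0$ have the same $V$ on $U$, by
Theorem~\ref{thm:torus}. Their bundles therefore have the same curvature. As $U$ is
simply connected, they are isomorphic as bundles with connection, and the isomorphism
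preserves each $\omega_a$. Finally $M$ is the metric completion of $M^\circ$, so the
isomorphism extends to an isometry with the stated properties.
\end{proof}

The tri-Hamiltonian hypothesis cannot simply be omitted from the classification. For
example, $T^4$ acts tri-holomorphically on $T^4\times M'$ for any hyperK\"ahler
twelve-manifold $M'$. However, it is automatic when there is a fixed point. The first
part of the next result also rules out complete analogues, in any dimension, of the
periodic Ooguri--Vafa metrics discussed in \cite{Dancer}.

\begin{corollary}\label{cor:ham}
Let $M$ be a complete connected hyperK\"ahler manifold of dimension $4n$. A
tri-holomorphic isometric circle action whose fixed set has a component of codimension
four is tri-Hamiltonian. So is every effective tri-holomorphic isometric action of
$T^n$ with a fixed point.
\end{corollary}

\begin{proof}
We may assume the circle acts effectively. As it has a fixed point, the action lifts
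to the universal cover, where it commutes with the deck group and has a moment map
$\mu$. A deck transformation adds a constant $\tau\in\R^3$ to $\mu$ and permutes the
$Z_j$. So the non-empty set $\{\lambda_j\}$, taken with $u_j=1$, is invariant under
translation by $\tau$. If $\tau\ne0$ it contains an arithmetic progression,
contradicting \eqref{eq:conv}. Hence $\mu$ descends to $M$.

At a fixed point, $T^n$ acts as a maximal torus of $\Sp(n)$. It is therefore generated
by circles of the kind just considered, and moment maps exist for all $X\in\ft$. The
functions $\omega_a(X,Y)$ are constant and vanish at the fixed point, so these moment
maps are invariant.
\end{proof}

We do not know whether the first statement holds when all fixed components have higher
codimension.

\section{Non-Abelian moment maps}

Dancer and Swann \cite[\S4]{DS} give linear actions of $\mathrm{SU}(2)$ and
$\mathrm{SU}(3)$ whose moment maps are not surjective and have disconnected fibres.
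Those fibres lie over non-central values. One might hope that connectedness survives
at central values, where hyperK\"ahler quotients are taken. The following example
shows that it does not, even when the group acts freely on the fibre.

Let $\Sp(1)$ act on $\HH^4$ by left multiplication, with the complex structures given
by right multiplication. Let a circle act by real rotations of the first two
coordinates. Up to constant factors, the two moment maps are
\[
  \xi\mapsto\sum_{r=1}^4\bar q_r\xi q_r\quad(\xi\in\operatorname{Im}\HH)
  \qquad\text{and}\qquad\operatorname{Im}(\bar q_1q_2).
\]
The maps $q\mapsto\xi q\eta$, with $\xi,\eta\in\operatorname{Im}\HH$, span the
trace-free symmetric endomorphisms of $\R^4$. So the first moment map vanishes exactly
when $\sum_rq_r\otimes q_r$ is a multiple of the identity, that is, when the $q_r$ are
orthogonal and of equal length. Dividing this set by $\Sp(1)$ gives the union of two
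cones familiar from gauge theory \cite{SW}.

The fibre over the central value $(0,\mathbf i)$ thus consists of the orthonormal
frames with $q_2=q_1\mathbf i$. It has two components, distinguished by orientation.
The group $\Sp(1)\times S^1$ acts freely on it, since an element fixing $q_3$ has
trivial $\Sp(1)$-component. The hyperK\"ahler quotient is a pair of points. So the
Abelian hypothesis in Theorem~\ref{thm:main} is needed even for the connectedness of
smooth quotients.

\begin{thebibliography}{99}

\bibitem{Atiyah} M.~F. Atiyah, Convexity and commuting Hamiltonians,
\emph{Bull. London Math. Soc.} \textbf{14} (1982), 1--15.

\bibitem{Bielawski} R. Bielawski, Complete hyperk\"ahler $4n$-manifolds with a local
tri-Hamiltonian $\R^n$-action, \emph{Math. Ann.} \textbf{314} (1999), 505--528.

\bibitem{BD} R. Bielawski and A. Dancer, The geometry and topology of toric
hyperk\"ahler manifolds, \emph{Comm. Anal. Geom.} \textbf{8} (2000), 727--760.

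\bibitem{CC} J. Cheeger and T.~H. Colding, Lower bounds on Ricci curvature and the
almost rigidity of warped products, \emph{Ann. of Math.} \textbf{144} (1996),
189--237.

\bibitem{CCM} J. Cheeger, T.~H. Colding and W.~P. Minicozzi II, Linear growth harmonic
functions on complete manifolds with nonnegative Ricci curvature,
\emph{Geom. Funct. Anal.} \textbf{5} (1995), 948--954.

\bibitem{Dancer} A. Dancer, Hypertoric manifolds of infinite topological type,
arXiv:1811.09826.

\bibitem{DS} A. Dancer and A. Swann, Hypertoric manifolds and hyperK\"ahler moment
maps, arXiv:1607.04078.

\bibitem{Fisher} J. Fisher, Morse theory with the norm-square of a hyperk\"ahler
moment map, arXiv:1205.4260.

\bibitem{GS} V. Guillemin and S. Sternberg, Convexity properties of the moment
mapping, \emph{Invent. Math.} \textbf{67} (1982), 491--513.

\bibitem{HKLR} N.~J. Hitchin, A. Karlhede, U. Lindstr\"om and M. Ro\v cek,
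Hyperk\"ahler metrics and supersymmetry, \emph{Comm. Math. Phys.} \textbf{108} (1987),
535--589.

\bibitem{KLZ} S. Kong, P. Li and D. Zhou, Spectrum of the Laplacian on quaternionic
K\"ahler manifolds, arXiv:0704.1851.

\bibitem{LY} P. Li and S.-T. Yau, On the parabolic kernel of the Schr\"odinger
operator, \emph{Acta Math.} \textbf{156} (1986), 153--201.

\bibitem{Mattila} P. Mattila, \emph{Geometry of Sets and Measures in Euclidean
Spaces}, Cambridge University Press, 1995.

\bibitem{PP} H. Pedersen and Y.~S. Poon, Hyper-K\"ahler metrics and a generalization
of the Bogomolny equations, \emph{Comm. Math. Phys.} \textbf{117} (1988), 569--580.

\bibitem{SY} R. Schoen and S.-T. Yau, Conformally flat manifolds, Kleinian groups and
scalar curvature, \emph{Invent. Math.} \textbf{92} (1988), 47--71.

\bibitem{SW} N. Seiberg and E. Witten, Monopoles, duality and chiral symmetry breaking
in $N=2$ supersymmetric QCD, \emph{Nuclear Phys. B} \textbf{431} (1994), 484--550.

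\bibitem{Swann} A. Swann, Twists versus modifications, arXiv:1512.06343.

\bibitem{Yau} S.-T. Yau, Harmonic functions on complete Riemannian manifolds,
\emph{Comm. Pure Appl. Math.} \textbf{28} (1975), 201--228.

\end{thebibliography}

\end{document}
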